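\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lemma}[dfn]{Lemma}
\newtheorem{coro}[dfn]{Corollary}
\newtheorem{claim}[dfn]{Claim}
\newtheorem{prob}[dfn]{Problem}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{\bf\Large Feasible regions of hypergraphs are universal and uncomputable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The feasible region $\Omega(\cF)$ of a family $\cF$ of $r$-uniform hypergraphs records the pairs (shadow density, edge density) that large $\cF$-free hypergraphs can attain. Liu and Mubayi proved that it is the region under a left-continuous function. We ask which functions occur and whether they can be computed.

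For every $r\ge3$ we show that, to the right of a Tur\'an point, every nonincreasing left-continuous function occurs. Our main result concerns finite families. On a fixed interval, a left-continuous function that decreases steeply enough comes from a finite family if and only if the rational points under its graph form a $\Pi^0_2$ set. Thus a finite family can have a dense set of discontinuities on an interval, or an uncomputable feasible region. Moreover, there is a fixed rectangle of height $1-\epsilon$ such that no algorithm can tell whether $\Omega(\cF)$ contains the rectangle or is disjoint from it. In contrast, the Tur\'an density of a finite family, which is the height of the highest point of $\Omega(\cF)$, can be computed to any accuracy.
\end{abstract}

\section{Introduction}
Fix $r\ge3$. We identify an $r$-uniform hypergraph ($r$-graph) with its set of edges. The shadow $\partial\cH$ of an $r$-graph $\cH$ consists of the $(r-1)$-sets that lie in an edge. If $\cH$ has $n$ vertices, put $d(\cH)=|\cH|/\binom nr$ and $d(\partial\cH)=|\partial\cH|/\binom n{r-1}$. We say that $\cH$ is $\cF$-free if none of its subgraphs is isomorphic to a member of $\cF$. Forbidden $r$-graphs will always have at least one edge and no isolated vertices.

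Liu and Mubayi \cite{LM} introduced the following common generalization of the Kruskal--Katona theorem and the Tur\'an problem.

\begin{dfn}[Feasible region]
The feasible region $\Omega(\cF)$ is the set of all limits of $(d(\partial\cH_k),d(\cH_k))$, where the $\cH_k$ are $\cF$-free $r$-graphs whose orders tend to infinity.
\end{dfn}

\begin{thm}[Liu--Mubayi \cite{LM}]\label{thm:LM}
The set $\Omega(\cF)$ is closed and has the form
\[
\Omega(\cF)=\{(x,y): 0\le x\le c(\cF),\ 0\le y\le g(\cF,x)\}.
\]
We have $g(\cF,x)\le x^{r/(r-1)}$, and $g(\cF,x)/x^{r/(r-1)}$ is nonincreasing. The function $g(\cF)$ is left-continuous, has at most countably many discontinuities, and is differentiable almost everywhere.
\end{thm}

The maximum of $g(\cF)$ is the Tur\'an density $\pi(\cF)$. Theorem~\ref{thm:LM} leaves two basic questions.
\begin{align}
&\text{Which functions are of the form $g(\cF)$?}\tag{$\ast$}\\
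&\text{Given a finite family $\cF$, can one compute $\Omega(\cF)$, at least approximately?}\tag{$\star$}
\end{align}

Work on $(\ast)$ has proceeded by examples. Liu and Mubayi found a discontinuous $g(\cF)$ and asked whether there can be infinitely many discontinuities \cite[Problem 6.1]{LM}. Liu \cite{Liu} showed that cancellative triple systems give infinitely many local maxima. For finite families, the set on which $g(\cF)$ is largest can have any finite size \cite{LMR}, can be an interval \cite{HLLMZ}, and can be a Cantor set \cite{LP}.

For the Tur\'an density, the analogue of $(\star)$ has a positive answer: if $\cF$ is finite, then $\pi(\cF)$ can be computed to any prescribed accuracy (see \cite[Section 2]{Kee} and \cite{LL}). Deciding whether $\pi(\cF)$ is exactly equal to a given rational is impossible. This was proved by Li, Liu and Liu (see \cite{LL}), and by Li and Liu \cite{LL} even for a single $3$-graph. Hatami and Norine \cite{HN} had earlier proved that linear inequalities between graph homomorphism densities are undecidable. In all of these results the obstacle disappears once a fixed error is allowed.

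We answer $(\ast)$ up to an affine change of coordinates, for arbitrary families and for finite ones. We also show that the answer to $(\star)$ is negative even when a fixed error is allowed.

\subsection{Arbitrary families}
Write $(\ell)_j=\ell(\ell-1)\cdots(\ell-j+1)$. The balanced complete $\ell$-partite $r$-graphs give the \emph{Tur\'an point} $(x_\ell,y_\ell)$, where $x_\ell=(\ell)_{r-1}/\ell^{r-1}$ and $y_\ell=(\ell)_r/\ell^r$.

\begin{thm}\label{thm:infinite}
Let $\ell\ge r\ge3$ and $c\in[x_\ell,1]$. Let $f:[x_\ell,c]\to[0,y_\ell]$ be nonincreasing and left-continuous, with $f(x_\ell)=y_\ell$. Then there is a family $\cF$ of $r$-graphs with $c(\cF)=c$ and
\[
g(\cF,x)=\begin{cases} y_\ell\,(x/x_\ell)^{r/(r-1)} & \text{for } 0\le x\le x_\ell,\\ f(x)&\text{for } x_\ell\le x\le c.\end{cases}
\]
\end{thm}

For instance, any nonincreasing left-continuous function on $[2/3,1]$ that starts at $2/9$ and stays nonnegative occurs for $3$-graphs. Theorem~\ref{thm:LM} implies that $g(\cF,x)-\frac r{r-1}x$ is always nonincreasing. So, up to rescaling and adding a linear function, the pieces of feasible region functions are exactly the nonincreasing left-continuous functions. In particular, the regularity statements in Theorem~\ref{thm:LM} cannot be improved.

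\begin{coro}\label{cor:infinite}
Every countable subset of $(x_r,1)$ is the set of discontinuities of some $g(\cF)$. For every set $Z\subset(x_r,1)$ of measure zero, some continuous $g(\cF)$ with domain $[0,1]$ is differentiable at no point of $Z$.
\end{coro}

\subsection{Finite families}
There are only countably many finite families, so a further condition is needed. A set $E\subset\mathbb Q^d$ is $\Pi^0_2$ if there is a decidable relation $\varrho$ such that $p\in E$ exactly when for every $i\in\mathbb N$ there is $i'\in\mathbb N$ with $\varrho(p,i,i')$.

\begin{dfn}
Let $a$ be rational. A function $f:[a,c]\to[0,1]$ is of class $\Pi^0_2$ if the set $\{(x,y)\in\mathbb Q^2: a\le x\le c,\ 0\le y\le f(x)\}$ is $\Pi^0_2$.
\end{dfn}

The class contains every function with computable right endpoint whose values at rational points can be computed to any accuracy. It also contains many functions that cannot be computed. Our main result says that, for steep functions, this condition is the only one.

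\begin{thm}\label{thm:finite}
For every $r\ge3$ and $\epsilon\in(0,1)$ there are rationals $1-\epsilon<a<b<1$ and $C>0$, with $C(b-a)<\epsilon$, for which the following holds. Let $c\in[a,b]$, and let $f:[a,c]\to[0,1-\epsilon]$ be a left-continuous function such that $f(x)+Cx$ is nonincreasing. Then the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item Some finite family $\cF$ of $r$-graphs has $c(\cF)=c$ and $g(\cF,x)=f(x)$ for all $x\in[a,c]$.
\item The function $f$ is of class $\Pi^0_2$.
\end{enumerate}
\end{thm}

\begin{coro}\label{cor:finite}
Let $r\ge3$, and take $a,b,C$ from Theorem~\ref{thm:finite} with $\epsilon=1/3$.
\begin{enumerate}[label=(\alph*)]
\item Let $h:[0,1]\to[0,1]$ be nonincreasing and left-continuous. There is a finite family $\cF$ with $g(\cF,x)=C(b-x)+\frac13h\big(\frac{x-a}{b-a}\big)$ on $[a,b]$ if and only if $h$ is of class $\Pi^0_2$.
\item For some finite family $\cF$, the function $g(\cF)$ is discontinuous at every rational in $(a,b)$.
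\item A number $c\in[a,b]$ equals $c(\cF)$ for a finite family $\cF$ if and only if $\{x\in\mathbb Q:x\le c\}$ is $\Pi^0_2$. In particular, $c(\cF)$ can be uncomputable.
\end{enumerate}
\end{coro}

Part (b) answers \cite[Problem 6.1]{LM} in a strong form. The same construction settles $(\star)$.

\begin{thm}\label{thm:gap}
The numbers $a,b$ in Theorem~\ref{thm:finite} can be chosen so that the following holds. Call a finite family $\cF$ of $r$-graphs \emph{large} if $[a,b]\times[0,1-\epsilon]\subset\Omega(\cF)$, and \emph{small} if $c(\cF)<a$. No algorithm halts on every large family and on no small family. No algorithm halts on every small family and on no large family.
\end{thm}

Hence no algorithm determines $\Omega(\cF)$ to within Hausdorff distance $(b-a)/3$, a constant that does not depend on $\cF$. Since proofs can be enumerated, it also follows that no sound, effectively axiomatized method certifies all true upper bounds on feasible regions, even with this much slack. The same holds for lower bounds.

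\subsection{The method and its sources}
A set of $O(n^{r-1})$ edges has no effect on the edge density but can change the shadow density. This is already the reason for the discontinuity in \cite{LM}. For Theorem~\ref{thm:infinite} we use such a set that is random and locally sparse, an idea going back to Frankl and R\"odl \cite{FR}.

For finite families, the sparse edges are the tables of a few operations on a vector space over $\mathbb F_2$, and the operations record a run of a Turing machine. The difficulty is that a shadow density can force only most entries of these tables to be present, while one wrong step ruins a computation. We therefore use operations of degree at most two, whose missing values can all be recovered from the remaining ones. This is the self-correction principle of Blum, Luby and Rubinfeld \cite{BLR}, in the form for low-degree polynomials used in \cite{AKKLR}; quadratic encodings play a similar role in \cite{ALMSS}. Our recovery of a group from a partial operation is modeled on Weil's argument \cite{Weil}. Describing runs by local conditions on finite structures goes back to Trakhtenbrot \cite{Tra}. Forbidding all small hypergraphs that lie in no intended construction is a device used by Pikhurko \cite{Pik}.

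The closest result we know on uncomputability with a fixed error is in a different setting. It is the disproof of the Aldous--Lyons conjecture on bounded-degree structures \cite{BCLV,BCV}. We do not use it.

Section~2 proves Theorem~\ref{thm:infinite} and Corollary~\ref{cor:infinite}. Section~3 encodes computations in algebras. Section~4 constructs the finite families, states a structure theorem for them, and deduces Theorems~\ref{thm:finite} and~\ref{thm:gap} and Corollary~\ref{cor:finite}. Section~5 proves the structure theorem, and Section~6 lists some open problems. Throughout, $q=r-1$.

\section{Arbitrary families}
We use one more result of Liu and Mubayi \cite[Theorem 1.17]{LM}. It implies that every $\ell$-partite $r$-graph $\cH$ on $n$ vertices satisfies
\[
\left(|\cH|\Big/\binom\ell r\right)^{1/r}\le\left(|\partial\cH|\Big/\binom\ell q\right)^{1/q}\le \frac n\ell .
\]
So every limit $(x,y)$ of the densities of $\ell$-partite $r$-graphs satisfies
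\begin{equation}\label{eq:partite}
x\le x_\ell\qquad\text{and}\qquad y\le y_\ell\,(x/x_\ell)^{r/q}.
\end{equation}

The next lemma gives an $r$-graph with prescribed densities in which every vertex set is either no denser than the whole or almost $\ell$-partite.

\begin{lemma}\label{lem:random}
Let $x\in[x_\ell,1)$, $y\in(0,y_\ell]$ and $\epsilon>0$. For all large $n$ there is an $n$-vertex $r$-graph $\cH=\cD\cup\cS$, with $\cD$ being $\ell$-partite, such that:
\begin{enumerate}[label=(\alph*)]
\item $d(\partial\cH)\ge x-\epsilon$ and $d(\cH)\ge y-\epsilon$;
\item if $|U|\ge n/\log n$, then $d(\partial(\cH[U]))\le x+\epsilon$, $d(\cH[U])\le y+\epsilon$ and $|\cS|\le\epsilon\binom{|U|}r$;
\item if $r\le u=|U|<n/\log n$, then $|\cS[U]|\le 4u+u^q(\log u)^{-1/4}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Split the vertices into $\ell$ almost equal parts, and call a set \emph{crossing} if its vertices lie in distinct parts. Put each crossing $r$-set into $\cD$ independently with probability $y/y_\ell$. Define $\lambda\ge0$ by $x_\ell+(1-x_\ell)(1-e^{-\lambda})=x$. Let $\cS$ consist of $m=\lfloor\lambda\binom nq/r\rfloor$ independent, uniformly random $r$-sets. A given $q$-set lies in $\partial\cS$ with probability $1-e^{-\lambda}+o(1)$. With high probability every crossing $q$-set lies in $\partial\cD$.

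Fix $U$ with $|U|\ge n/\log n$. At most a fraction $x_\ell+o(1)$ of its $q$-subsets and $y_\ell+o(1)$ of its $r$-subsets are crossing, with equality when $U$ is the whole vertex set. Consider $|\cD[U]|$ and the number of noncrossing $q$-subsets of $U$ in $\partial\cS$. By the bounded differences inequality, the probability that they differ from their means by more than $\frac\epsilon2\binom{|U|}r$ and $\frac\epsilon2\binom{|U|}q$ respectively is at most $\exp(-\Omega(n^2/\log^{2r}n))$. Also $|\cS|=O(n^q)$. A union bound over all $U$ shows that (a) and (b) hold with high probability.

For (c), fix $u$ and let $t=\lceil4u+u^q(\log u)^{-1/4}\rceil$. The probability that some $u$-set contains at least $t$ of the random $r$-sets is at most
\[
\binom nu\binom mt\Big(\frac un\Big)^{rt}\le\Big(\frac{en}u\Big)^u\Big(e\lambda(\log n)^{1/4}\frac un\Big)^t
\le\Big(\frac{en}u\Big)^u\Big(\frac un\Big)^{t/2}\le\Big(\frac e{\log n}\Big)^u
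\]
for large $n$. The sum of these bounds over $u\ge r$ tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
The set $D=\{(x,y):x_\ell\le x\le c,\ 0\le y\le f(x)\}$ is compact, because $f$ is nonincreasing and left-continuous. Choose a sequence in $[x_\ell,1)\times(0,y_\ell]$ whose set of limit points is $D$. Apply Lemma~\ref{lem:random} to its $k$-th term with $\epsilon=1/k$ to obtain an $r$-graph $\cH_k$ on $n_k\ge k$ vertices. Let $\cF$ consist of all $r$-graphs without isolated vertices that are contained in no $\cH_k$. By (a) and (b), $D\subset\Omega(\cF)$. In particular $(x_\ell,y_\ell)\in\Omega(\cF)$, and Theorem~\ref{thm:LM} gives the required lower bound on $[0,x_\ell]$.

Conversely, let $(x,y)\in\Omega(\cF)$ with $x>0$ be the limit of the densities of $\cF$-free $r$-graphs $\cG_j$. After deleting its isolated vertices, $\cG_j$ is a spanning subgraph of some $\cH_{k_j}[U_j]$. Here $|U_j|\to\infty$, and hence $k_j\to\infty$. By passing to a subsequence we may assume that the same one of (b) and (c) applies to every $U_j$.

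If (c) applies, then $\cG_j$ becomes $\ell$-partite after deleting $o(|U_j|^q)$ edges. This changes neither limit, so \eqref{eq:partite} holds.

If (b) applies, then $\cG_j$ becomes $\ell$-partite after deleting $o(|U_j|^r)$ edges. This preserves $y$ and does not enlarge the shadow, so $y\le y_\ell(x/x_\ell)^{r/q}$. Moreover, (b) gives a point $(x',y')\in D$ with $x\le x'$ and $y\le y'$. Thus $x\le c$, and if $x\ge x_\ell$ then $y\le f(x')\le f(x)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:infinite}]
Take $\ell=r$ and $c=1$. For a countable set $\{z_1,z_2,\dots\}$, use $f(x)=y_r\big(1-\sum_{i:z_i<x}2^{-i}\big)$. For a set $Z$ of measure zero, choose open sets $O_i\supset Z$ of measure at most $2^{-i}$, and use $f(x)=y_r\big(1-\sum_{i\ge1}\mathrm{meas}(O_i\cap[x_r,x])\big)$. This function is continuous, and its difference quotients tend to $-\infty$ at every point of $Z$.
\end{proof}

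\section{Algebras that record computations}
In this section we turn halting runs of a Turing machine into finite algebras that can be recognized from their small subsets.

\subsection{Tableaux}
A \emph{program} is an algorithm that, on input $k\in\{0,1,2,\dots\}$, either runs forever or outputs a pair $(s_k,t_k)$ of dyadic rationals in $[0,1)$.

Fix a deterministic universal Turing machine $\mathsf U$ with one tape, whose cells are numbered $1,2,\dots$. Let $\Gamma$ be the finite set of possible contents of a cell, where the content includes the state if the head is on that cell. By routine normalization we may assume that there are sets $\Gamma_1,\Gamma_2\subset\Gamma$, not containing the blank, with the following properties.

From each program one can compute a nonempty word $\sfp$ such that $\mathsf U$ halts on the input $\sfp\,\mathtt1^k$ if and only if the program halts on $k$. In that case $\mathsf U$ visits every input cell and halts with its head on cell $1$. The final content of cell $j$ lies in $\Gamma_1$ if and only if the $j$-th binary digit of $s_k$ is $1$, and likewise for $\Gamma_2$ and $t_k$.

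Suppose that such a run has $m$ configurations. Then $m\ge|\sfp|+k$, and the run uses only the first $m$ cells. Its \emph{tableau} is the array $T:[m]^2\to\Gamma$ in which $T(i,j)$ is the content of cell $j$ in configuration $i$. By induction on the rows, an array $T:[m]^2\to\Gamma$ is the tableau of a halting run on an input $\sfp\,\mathtt1^k$ if and only if the following hold.
\begin{enumerate}[label=(T\arabic*)]
\item We have $m\ge|\sfp|$, and row $1$ begins with $\sfp$, with the initial state on cell $1$. Each later entry of row $1$ is $\mathtt1$ or blank, and among these entries no blank is followed by $\mathtt1$.
\item For $i<m$, the entry $T(i+1,j)$ is obtained from $T(i,j-1)$, $T(i,j)$ and $T(i,j+1)$ by the transition rule. Here cell $0$ is absent and cell $m+1$ is blank.
\item The entry $T(i,j)$ contains the halting state if and only if $(i,j)=(m,1)$.
\end{enumerate}

\subsection{The algebra of a tableau}
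Let $T:[m]^2\to\Gamma$ be an array. Let $\Lambda=\mathbb F_2^m$, regarded as a ring under coordinatewise multiplication, with unit vectors $e_1,\dots,e_m$ and identity $1=e_1+\dots+e_m$. Define linear maps $P$ and $T_\gamma$, for $\gamma\in\Gamma$, by
\[
Pe_i=\sum_{j>i}e_j,\qquad T_\gamma e_i=\sum_{j:\,T(i,j)=\gamma}e_j .
\]
Let $A(T)$ be the set $\Lambda\times\Lambda$, equipped with addition and with the unary operations that send $(u,v)$ to
\begin{equation}\label{eq:ops}
(u,v),\quad(u,0),\quad(v,u),\quad(uv,0),\quad(1,0),\quad(Pu,0),\quad(T_\gamma u,0)\ \ (\gamma\in\Gamma).
\end{equation}
Let $\Phi$ be the set of names of these unary operations, the first being $\id$. The set $\Phi$ does not depend on the program.

Each $\varphi\in\Phi$ is a polynomial map of degree at most two over $\mathbb F_2$, so its third differences vanish. Taking these at $z$ in the directions $z+z_1$, $z+z_2$, $z+z_3$ gives
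\begin{equation}\label{eq:quadratic}
\varphi(z)=\sum_{i=1}^3\varphi(z_i)+\sum_{1\le i<j\le3}\varphi(z+z_i+z_j)+\varphi(z_1+z_2+z_3)
\end{equation}
for all $z,z_1,z_2,z_3\in A(T)$.

Let $\cA(\sfp)$ be the set of all $A(T)$, where $T$ is the tableau of a halting run on an input $\sfp\,\mathtt1^k$. It has one member for each $k$ on which the program halts, and the size of this member tends to infinity with $k$. For $A=A(T)\in\cA(\sfp)$ and $h\in\{1,2\}$, define
\[
F_h(A)=\{(u,v): u\ne0\text{ and }T(m,j)\in\Gamma_h,\text{ where $j$ is the first index with }u_j=1\}.
\]
A fraction $2^{-j}$ of the vectors $u$ have their first $1$ in position $j$. So if $(s(A),t(A))$ is the output of the run, then
\[
|F_1(A)|=s(A)|A|,\qquad|F_2(A)|=t(A)|A|,\qquad 0\notin F_1(A)\cup F_2(A).
\]

\subsection{From local to global}
An \emph{algebra} is a nonempty finite set with an arbitrary binary operation $+$ and arbitrary unary operations indexed by $\Phi$. Let $X$ be a subset of an algebra. A \emph{local embedding} of $X$ into an algebra $A$ is an injection $X\to A$ that preserves all relations $z+z'=z''$ and $\varphi(z)=z'$ that hold among elements of $X$.

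\begin{lemma}\label{lem:local}
There is an integer $M_0$, computable from $\sfp$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item If every set of at most $M_0$ elements of an algebra $B$ has a local embedding into a member of $\cA(\sfp)$, then $B$ is isomorphic to a member of $\cA(\sfp)$.
\item Let $A\in\cA(\sfp)$ and $z\in F_h(A)$. Then $z$ lies in a set $X\subset A$ with $|X|\le M_0$ such that every local embedding of $X$ into any $A'\in\cA(\sfp)$ maps $z$ into $F_h(A')$.
\end{enumerate}
\end{lemma}
\begin{proof}
A local embedding preserves the truth and the falsity of an equation between terms, provided that its domain contains the values of all subterms. Therefore, for (a), a universally quantified statement of bounded length that holds in all members of $\cA(\sfp)$ also holds in $B$. We use finitely many such statements, and their lengths are bounded computably in terms of $|\sfp|$.

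First, $(B,+)$ is a vector space over $\mathbb F_2$. The second operation in \eqref{eq:ops} is a linear projection onto a subspace $\Lambda$, and the third identifies $B$ with $\Lambda\times\Lambda$. The fourth and fifth make $\Lambda$ a Boolean ring with $1\ne0$. The remaining operations give linear maps $P$ and $T_\gamma$ on $\Lambda$, and all operations have the form \eqref{eq:ops}. Each of these assertions is a finite list of universal statements. Being a finite Boolean ring, $\Lambda$ is isomorphic to some $\mathbb F_2^m$. We call its unit vectors \emph{atoms}.

In a member of $\cA(\sfp)$ we have $(Pu)_j=\sum_{i<j}u_i$. Looking at the first two nonzero coordinates of a vector $u\neq0$, we see that $u\cdot Pu\ne u$, and that $u\cdot Pu=0$ exactly when $u$ is a unit vector. The first of these facts passes to $B$. If $u$ is an atom of $B$, then $u\cdot Pu\in\{0,u\}$, and so $u\cdot Pu=0$. It follows that a local embedding defined on the relevant subterms maps atoms to unit vectors.

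Consequently the relation $v\cdot Pu=v$ is a strict linear order $u<v$ on the atoms of $B$, since this can be checked on triples. List the atoms as $e_1<\dots<e_m$. Then $Pe_i=\sum_{j>i}e_j$. Similarly, for all $i,j$ there is exactly one $\gamma$ with $e_j\cdot T_\gamma e_i=e_j$, which we call $T(i,j)$. Thus $B\cong A(T)$.

It remains to check (T1)--(T3). In any algebra $A(T)$ we have
\[
i=1\iff e_i+Pe_i=1,\qquad i=m\iff Pe_i=0,\qquad j=i+1\iff Pe_i=e_j+Pe_j .
\]
Hence any set of at most $|\sfp|+5$ indices can be mapped to indices of a genuine tableau so that order, consecutiveness, being first, being last, and the entries of $T$ are all preserved. A failure of (T1), (T2) or (T3) is visible on such a set. For (T1), use the first $\min\{m,|\sfp|\}$ indices and at most two more. So $T$ is a genuine tableau, which proves (a).

For (b), let $z=(u,v)$, let $j$ be the first index with $u_j=1$, and let $\gamma=T(m,j)\in\Gamma_h$. The vectors $e=e_j$ and $e'=e_m$ satisfy
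\[
e,e'\ne0,\quad e\cdot Pe=e'\cdot Pe'=Pe'=0,\quad u\cdot(1+Pe)=e,\quad e\cdot T_\gamma e'=e .
\]
In any member $A'$ of $\cA(\sfp)$, the existence of $e,e'\in\Lambda$ with these properties implies that $(u,v)\in F_h(A')$. Let $X$ consist of $z$ and the values of all subterms involved.
\end{proof}

\section{Finite families}
We now define the families and state the structure theorem from which our results on them follow.

\subsection{The construction}
Let $L$ be large in terms of $r$. We choose a collection $\cR$ of $r$-subsets of $\mathbb Z_L$. Each $R\in\cR$ has three distinct special elements, called its \emph{first input}, \emph{second input} and \emph{output}, and a map $\varphi_R$, which is either zero or a member of $\Phi$.
\begin{itemize}
\item For $j\in\mathbb Z_L$, let $R_j=\{j+2^i-1:0\le i<r\}$. Its first input is $j+3$, its second input is $j$, its output is $j+1$, and $\varphi_{R_j}=0$.
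\item Choose pairwise disjoint $r$-sets $R_\varphi$, for $\varphi\in\Phi$, and $R_*$, consisting of multiples of $2^r$ between $0$ and $L/2$. Choose their special elements arbitrarily, and put $\varphi_{R_\varphi}=\varphi$ and $\varphi_{R_*}=\id$.
\end{itemize}
Since the nonzero differences $2^i-2^{i'}$ are distinct modulo $L$, two members of $\cR$ share at most one point. Each point lies in at most $r+1$ members.

The \emph{base} of $R$ is the $q$-set obtained by deleting its output. An $r$-subset of $\mathbb Z_L$ is \emph{free} if it contains no base. We record two facts.
\begin{itemize}
\item The base of $R$ lies in no free set and in no other member of $\cR$.
\item Every $q$-set $S$ that is not a base lies in a free set. Indeed, add to $S$ a new point that shares no member of $\cR$ with a point of $S$.
\end{itemize}
Put
\[
\bar x=\frac{(L)_q}{L^q},\qquad \bar y=\frac{r!}{L^r}\cdot\#\{\text{free sets}\},\qquad\kappa=\frac{q!}{L^q}.
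\]
Only $O_r(L^2)$ of the $r$-sets contain a base, so $\bar x$ and $\bar y$ tend to $1$ as $L\to\infty$.

For $A\in\cA(\sfp)$ we define an $r$-graph $\cG(A)$ on $\mathbb Z_L\times A$. The vertex $(i,z)$ has \emph{class} $i$ and \emph{label} $z$. The \emph{type} of a set of vertices from distinct classes is its set of classes. The edges are the following $r$-sets.
\begin{enumerate}[label=(E\arabic*)]
\item Sets of a free type whose labels have sum outside $F_2(A)$.
\item Sets of a type $R\in\cR$ whose labels $u,v,w$ at the first input, second input and output satisfy $w=\varphi_R(u)+v$. If $R=R_*$, we also require that $w\notin F_1(A)$.
\end{enumerate}

Every $q$-set whose type is not a base extends to an edge (E1) with label sum $0$. Every $q$-set whose type is a base extends to an edge (E2), apart from a fraction $s(A)$ of those belonging to $R_*$. There are only $O(|A|^q)$ edges (E2). Hence, as $|A|\to\infty$, the shadow and edge densities of $\cG(A)$ differ by $o(1)$ from
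\begin{equation}\label{eq:xy}
x(A)=\bar x-\kappa s(A)\qquad\text{and}\qquad y(A)=(1-t(A))\,\bar y .
\end{equation}

\begin{dfn}\label{dfn:family}
Let $M$ be the integer, computable from $\sfp$, that is specified in Section~5. The finite family $\cF(\sfp)$ consists of all $r$-graphs with at least one and at most $M$ edges, and without isolated vertices, that are contained in no $\cG(A)$ with $A\in\cA(\sfp)$.
\end{dfn}

\begin{thm}\label{thm:structure}
There are rationals $C,\eta_0>0$, depending only on $r$ and $L$, with the following property. Let $0<\eta\le\eta_0$, and suppose that $s(A)\le\eta$ for all $A\in\cA(\sfp)$. Let $\cH$ be an $\cF(\sfp)$-free $r$-graph on $n$ vertices, where $n$ is large and $d(\partial\cH)\ge\bar x-2\kappa\eta$. Then there is $A\in\cA(\sfp)$ with $|A|\ge n/(2L)$ such that
\[
d(\partial\cH)\le x(A)+o(1)\qquad\text{and}\qquad d(\cH)+C\,d(\partial\cH)\le y(A)+Cx(A)+o(1).
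\]
\end{thm}

\subsection{Proofs of Theorems \ref{thm:finite} and \ref{thm:gap}}
We first derive the results of Section~1.2 from Theorem~\ref{thm:structure}. Choose $L$ so that $\bar x,\bar y>1-\epsilon$. Then choose a power of two $\eta=2^{-j_0}\le\eta_0$, with $j_0\geq1$, so small that
\[
a=\bar x-\kappa\eta\qquad\text{and}\qquad b=\bar x
\]
satisfy $a>1-\epsilon$ and $C(b-a)<\epsilon$.

Consider a program all of whose outputs have $s_k\le\eta$. Let $D(\sfp)$ be the set of limit points of $(\bar x-\kappa s_k,(1-t_k)\bar y)$ as $k\to\infty$ through the inputs on which the program halts. It is empty if there are only finitely many such inputs. Every $\cG(A)$ is $\cF(\sfp)$-free, so \eqref{eq:xy} and Theorem~\ref{thm:structure} give the following.

\begin{coro}\label{cor:limit}
We have $D(\sfp)\subset\Omega(\cF(\sfp))$. For every $(x,y)\in\Omega(\cF(\sfp))$ with $x\ge a$ there is $(x',y')\in D(\sfp)$ with $x\le x'$ and $y+Cx\le y'+Cx'$.
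\end{coro}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $D=\{(x,y):a\le x\le c,\ 0\le y\le f(x)\}$. This set is compact.

Suppose that (a) holds. A rational point with $x\ge a$ lies in $D$ if and only if, for every $i\geq1$, there is an $\cF$-free $r$-graph with at least $i$ vertices whose two densities are within $1/i$ of the point. Since $\cF$ is finite, this is a $\Pi^0_2$ condition.

Suppose that (b) holds. Let $D'\subset[0,\eta]\times[0,1]$ be the preimage of $D$ under the map $(s,t)\mapsto(\bar x-\kappa s,(1-t)\bar y)$. The set $D'$ is nonempty and closed, and it is preserved by increasing $s$ or $t$ within the box. Choose a decidable relation $\varrho$ such that a dyadic point $p$ of the box lies in $D'$ if and only if $\forall i\,\exists i'\,\varrho(p,i,i')$. For $j\ge j_0$, let $p^{(j)}$ be obtained by rounding both coordinates of $p$ up to multiples of $2^{-j}$.

Enumerate without repetition all pairs $(j,p)$ such that $j\ge j_0$, the point $p$ lies in the box, $p=p^{(j)}$, and
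\[
\text{for all $h\in[j_0,j]$ and all $i\le j$ there is $i'$ with }\varrho(p^{(h)},i,i').
\]
This can be done by an algorithm, and each $j$ occurs finitely often. If $p\in D'$, then $(j,p^{(j)})$ is enumerated for every $j\geq j_0$, so $p$ is a limit point of the enumerated points.

Conversely, let $p$ be such a limit point and fix $h\geq j_0$. Along a subsequence converging to $p$, infinitely many terms round at level $h$ to the same point $p'$. Then $\forall i\,\exists i'\,\varrho(p',i,i')$, so $p'\in D'$. The coordinates of $p'$ are within $2^{-h}$ of those of $p$. As $D'$ is closed, $p\in D'$.

On input $k$, let our program find the $k$-th enumerated pair $(j,(s,t))$ and output $(s,\min\{t,1-2^{-j}\})$. Then $D(\sfp)=D$, and so $D\subset\Omega(\cF(\sfp))$. Now let $(x,y)\in\Omega(\cF(\sfp))$ with $x\ge a$. Corollary~\ref{cor:limit} gives $x'$ with $x\le x'\le c$ and
\[
y+Cx\le f(x')+Cx'\le f(x)+Cx .
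\]
Thus $(x,y)\in D$, and (a) follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
The function in (a) takes values in $[0,2/3]$ and satisfies the hypotheses of Theorem~\ref{thm:finite}. It is of class $\Pi^0_2$ exactly when $h$ is, and the necessity of this condition does not depend on the value of $c(\cF)$. For (b), take $h(t)=\sum_{i:z_i\ge t}2^{-i}$, where $z_1,z_2,\dots$ is a computable enumeration of the rationals in $(0,1)$. For (c), apply Theorem~\ref{thm:finite} to $f(x)=C(b-x)$ on $[a,c]$; necessity follows as in its proof. An uncomputable example is $c=a+(b-a)\sum_{i\in H}3^{-i}$, where $H\subset\{1,2,\dots\}$ is the halting set.
\end{proof}

Definition~\ref{dfn:family} does not provide an algorithm for listing $\cF(\sfp)$ from $\sfp$. We therefore prove Theorem~\ref{thm:gap} by diagonalization.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Consider a program that halts exactly on an initial segment of the inputs and always outputs $(0,0)$. If the segment is finite, then $\cF(\sfp)$ is small by Corollary~\ref{cor:limit}. If it is infinite, then $(b,\bar y)\in\Omega(\cF(\sfp))$. Deleting edges of type $R_*$ from $\cG(A)$ lowers the shadow density by any desired amount up to $\kappa\ge b-a$, and does not affect the limiting edge density. So in this case $\cF(\sfp)$ is large.

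Let $\cF^{(k)}$ be defined like $\cF(\sfp)$, with the same $M$, but using only the algebras of the inputs smaller than $k$. A canonical list of its members can be computed from $\sfp$ and those tableaux. If the segment is $\{0,\dots,k-1\}$, then $\cF(\sfp)=\cF^{(k)}$. If it is infinite, then $\cF(\sfp)=\cF^{(k)}$ for all large $k$, since the $\cF^{(k)}$ form a decreasing sequence of finite sets.

Let $\mathsf D$ be any algorithm. By Kleene's recursion theorem \cite{Rog}, a program may use its own word $\sfp$. On input $k$, let the program first compute the tableaux of all smaller inputs, running forever if one of them does not exist, and then compute $\cF^{(k)}$. We continue in two different ways.

In the first version, the program runs $\mathsf D$ on $\cF^{(k)}$ and outputs $(0,0)$ if $\mathsf D$ halts. If the segment is finite, then $\mathsf D$ fails to halt on the small family $\cF(\sfp)$. If it is infinite, then $\mathsf D$ halts on the large family $\cF(\sfp)$.

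In the second version, the program runs $\mathsf D$ on $\cF^{(k)}$ for $k$ steps. It outputs $(0,0)$ if $\mathsf D$ has not yet halted, and otherwise it runs forever. If the segment is finite, then $\mathsf D$ halts on the small family $\cF(\sfp)$. If it is infinite, then $\mathsf D$ fails to halt on the large family $\cF(\sfp)$.

So $\mathsf D$ has neither of the two behaviors described in the theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:structure}}
We recover from $\cH$ first the classes, then the operations, and then a whole member of $\cA(\sfp)$. Finally we count. We use two classical results.

\begin{thm}\label{thm:classical}
Let $G$ be a $K_{L+1}$-free graph on $n$ vertices.
\begin{enumerate}[label=(\alph*)]
\item {\rm (Zykov \cite{Zyk})} For $1\le j\le L$, the graph $G$ has at most $\binom Lj(n/L)^j$ copies of $K_j$.
\item {\rm (Andr\'asfai--Erd\H{o}s--S\'os \cite{AES})} If the minimum degree of $G$ exceeds $\frac{3L-4}{3L-1}n$, then $G$ is $L$-partite.
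\end{enumerate}
\end{thm}

In this section the constants in $O(\cdot)$ depend only on $r$ and $L$. Let $\delta>0$ be a rational that is sufficiently small in terms of $r$ and $L$, and put $\eta_0=\delta^2$. Take $M_0$ from Lemma~\ref{lem:local}, and then choose $M_1$, $M_2$ and $M$ in this order. Each is a sufficiently large computable function of its predecessor, as the proofs below require. Neither $\delta$ nor the implied constants depend on these numbers or on $\sfp$.

Let $\cH$ be as in the theorem, and put $x=q!|\partial\cH|/n^q$ and $y=r!|\cH|/n^r$. These differ from the two densities by $o(1)$. By Definition~\ref{dfn:family}, any set of at most $M$ edges of $\cH$ forms an $r$-graph that embeds in some $\cG(A)$ with $A\in\cA(\sfp)$.

\subsection{The classes}
Let $G$ be the graph of pairs that lie in an edge of $\cH$. Every $\cG(A)$ is $L$-partite, so $G$ is $K_{L+1}$-free.

Start with $U=V(\cH)$. As long as some vertex of $U$ lies in fewer than $(\bar x-\delta)|U|^{q-1}/(q-1)!$ members of $(\partial\cH)[U]$, delete it from $U$. Let the final set have size $|U|=(1-\beta)n$, and put
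\[
\Delta=\bar x|U|^q/q!-|(\partial\cH)[U]| .
\]
The members of $\partial\cH$ are cliques of $G$, so $\Delta\ge0$ by Theorem~\ref{thm:classical}(a). The process discards at most $(\bar x-\delta)(n^q-|U|^q)/q!+O(n^{q-1})$ members of $\partial\cH$. Since $1-(1-\beta)^q\ge\beta$, we get
\begin{equation}\label{eq:deletion}
x\le\bar x-\delta\beta-q!\Delta/n^q+o(1).
\end{equation}
As $x\ge\bar x-2\kappa\delta^2-o(1)$ and $\kappa<1/2$, this gives $\beta\le\delta$ for large $n$.

Let $u\in U$ have degree $d$ in $G[U]$. Its neighborhood is $K_L$-free, so Theorem~\ref{thm:classical}(a) yields
\[
(\bar x-\delta)\frac{|U|^{q-1}}{(q-1)!}\le\binom{L-1}{q-1}\Big(\frac d{L-1}\Big)^{q-1}.
\]
Because $\bar x/(q-1)!=\binom{L-1}{q-1}L^{1-q}$, it follows that $d\ge(1-1/L-O(\delta))|U|$. By Theorem~\ref{thm:classical}(b), $G[U]$ is $L$-partite. The degree bound shows that every part has size $(1/L\pm O(\delta))n$, and that every vertex of $U$ is adjacent to all but $O(\delta)n$ vertices in the other parts.

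Call a $q$-subset of $U$ \emph{missing} if its vertices lie in distinct parts and it is not in $\partial\cH$. At most $\bar x|U|^q/q!$ of the $q$-subsets of $U$ have their vertices in distinct parts, so
\begin{equation}\label{eq:missing}
\text{there are at most $\Delta$ missing sets.}
\end{equation}
The stopping rule and the sizes of the parts also show that
\begin{equation}\label{eq:missingdegree}
\text{every vertex of $U$ lies in at most $O(\delta)n^{q-1}$ missing sets.}
\end{equation}

Suppose that the parts are indexed as $U_i$, $i\in\mathbb Z_L$. A \emph{chart} of a set $\cE\subset\cH$ is an embedding of the $r$-graph formed by $\cE$ into some $\cG(A)$, $A\in\cA(\sfp)$, that sends each of its vertices in $U_i$ to class $i$, for every $i$.

\begin{claim}\label{cl:chart}
The parts can be indexed so that every set of at most $M_2$ edges has a chart.
\end{claim}
\begin{proof}
Otherwise, for each of the $L!$ indexings choose a set of at most $M_2$ edges with no chart, and let $\cE$ be their union. Greedily choose an $L$-clique $Q$ in $G[U]$. For each vertex $u\in U$ of $\cE$, let $u'$ be the vertex of $Q$ in the same part. Greedily choose an $(L-1)$-clique $Q_u$ in the other parts that is completely joined to both $u$ and $u'$.

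Add to $\cE$ an edge of $\cH$ through each pair in $Q$, in $Q_u\cup\{u\}$ and in $Q_u\cup\{u'\}$, for all $u$. The resulting set has at most $M$ edges, so it embeds in some $\cG(A)$. The vertices of $Q$ go to distinct classes. Each $Q_u$ occupies $L-1$ classes, so $u$ and $u'$ go to the same class. Thus $\cE$, and hence every subset of it, has a chart for one of the indexings, a contradiction.
\end{proof}

Fix such an indexing. In a chart we write $\lambda(v)$ for the label of the image of $v$.

\subsection{The operations}
Let $R\in\cR$ have inputs $i,j$ and output $l$. For $u\in U_i$ and $v\in U_j$, write $u*_Rv=w$ if there is an edge $E\ni w$ such that $E\setminus\{w\}$ contains $u$ and $v$ and consists of one vertex from each $U_h$ with $h$ in the base of $R$. The vertex $w$ need not lie in $U$. We call $E$ a \emph{witness}.

In any chart containing $E$, the image of $E$ has type $R$. So $w$ goes to class $l$, and
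\begin{equation}\label{eq:rule}
\lambda(w)=\varphi_R(\lambda(u))+\lambda(v).
\end{equation}
Charts are injective. By considering charts of one or two witnesses, we see that $u$ and $v$ determine $w$, that $u$ and $w$ determine $v$, and that $w\in U_l$ whenever $w\in U$.

If $u*_Rv$ is undefined, then every $q$-set in $U$ through $u$ and $v$ whose type is the base of $R$ is missing. By \eqref{eq:missingdegree}, for fixed $u$ this happens for only $O(\delta)n$ vertices $v$, and for fixed $v$ it happens for only $O(\delta)n$ vertices $u$.

For $R=R_j$, equation \eqref{eq:rule} reads $\lambda(w)=\lambda(v)$. So $w$ depends only on $v$, and $v\mapsto w$ is an injection
\[
\iota_j:U_j\to U_{j+1}\cup(V(\cH)\setminus U)
\]
defined on all of $U_j$. A \emph{thread} is a tuple $v=(v[0],\dots,v[L-1])$ with $v[j]\in U_j$ for all $j$ and $\iota_j(v[j])=v[j+1]$ for $0\le j<L-1$. Distinct threads are disjoint. Let $Y$ be the set of threads, let $N=|Y|$, and let $W$ be the union of the threads.

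The injections give $|U_j|\le|U_{j+1}|+\beta n$ for all $j\in\mathbb Z_L$, and so $|U_j|\le|U_0|+L\beta n$. They also give $N\ge|U_0|-L\beta n$. Therefore
\begin{equation}\label{eq:threads}
0\le n-LN=|V(\cH)\setminus W|=O(\beta)n .
\end{equation}

For threads $u,v$, abbreviate $u[i]*_Rv[j]$ to $u*_Rv$. For $\varphi\in\Phi$ and $u\in Y$, define a partial map $\tau_{\varphi,u}$ on $Y$ by putting $\tau_{\varphi,u}(v)=w$ if $u*_{R_\varphi}v$ is a vertex of the thread $w$. Write $\tau_u$ for $\tau_{\id,u}$. These partial maps are injective. By \eqref{eq:threads} and $\beta\le\delta$,
\begin{equation}\label{eq:domain}
\text{each $\tau_{\varphi,u}$ is undefined on at most $O(\delta)n\le N/20$ threads.}
\end{equation}

A \emph{labeling} of a set $Z\subset Y$ is an injection $\lambda$ from $Z$ into some $A\in\cA(\sfp)$ such that the following hold for threads in $Z$.
\begin{enumerate}[label=(L\arabic*)]
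\item If $\tau_{\varphi,u}(v)=w$, then $\lambda(w)=\varphi(\lambda(u))+\lambda(v)$.
\item If $u*_{R_*}v$ is defined, then $\lambda(u)+\lambda(v)\notin F_1(A)$.
\item If the vertices of an edge of free type lie on the threads $u_1,\dots,u_r$, listed with repetition, then $\lambda(u_1)+\dots+\lambda(u_r)\notin F_2(A)$.
\end{enumerate}

\begin{claim}\label{cl:labeling}
Every nonempty set of at most $M_1$ threads has a labeling.
\end{claim}
\begin{proof}
Take the $L-1$ witnesses that link each thread of $Z$, one witness for each defined product $u*_Rv$ with $u,v\in Z$, and all edges inside the union of $Z$. These are at most $M_2$ edges, so they have a chart. In it, the vertices of a thread have a common label, and different threads have different labels. Properties (L1)--(L3) follow from \eqref{eq:rule}, (E2) and (E1).
\end{proof}

\subsection{The algebra}
The next claim is the main step. It supplies every element and every value of an operation that is absent from $\cH$.

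\begin{claim}\label{cl:algebra}
There is an algebra $B\supseteq Y$ with $|B|\le10N/9$ such that every set $X\subset B$ with $|X|\le M_0+2r$ has a local embedding into a member of $\cA(\sfp)$ whose restriction to $X\cap Y$ is a labeling.
\end{claim}
\begin{proof}
A \emph{sum of length $d$} is a formal expression $\sigma=\varphi_1(u_1)+\dots+\varphi_d(u_d)$ with $\varphi_i\in\Phi$ and $u_i\in Y$. We write $u$ for $\id(u)$. Let $\tau_\sigma$ be the composition of the maps $\tau_{\varphi_i,u_i}$. By injectivity and \eqref{eq:domain}, it is undefined on at most $dN/20$ threads.

For each $\sigma$ with $1\le d\le14$, fix a thread $v_\sigma$ in the domain of $\tau_\sigma$. Let $Z(\sigma)$ consist of $u_1,\dots,u_d$, the thread $v_\sigma$, and its $d$ successive images. If a labeling $\lambda$ is defined on $Z(\sigma)$, then (L1) gives
\begin{equation}\label{eq:sum}
\lambda(\sigma):=\sum_{i=1}^d\varphi_i(\lambda(u_i))=\lambda(v_\sigma)+\lambda(\tau_\sigma(v_\sigma)).
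\end{equation}
For sums $\sigma,\sigma'$ of length at most $7$, write $\sigma\sim\sigma'$ if $\tau_{\sigma+\sigma'}$ fixes $v_{\sigma+\sigma'}$. By \eqref{eq:sum}, for \emph{every} labeling $\lambda$ defined on $Z(\sigma+\sigma')$,
\begin{equation}\label{eq:equiv}
\sigma\sim\sigma'\iff\lambda(\sigma)=\lambda(\sigma').
\end{equation}
By Claim~\ref{cl:labeling}, any bounded number of the sets $Z(\cdot)$ can be labeled simultaneously. Hence $\sim$ is an equivalence relation. Let $B$ be the set of its classes. By \eqref{eq:equiv}, distinct threads are inequivalent as sums of length one, so we may regard $Y$ as a subset of $B$.

If $\tau_\sigma(v)=w$, then a labeling that also covers the intermediate threads shows that $\sigma\sim v+w$. Hence every $z\in B$ has a representative $\sigma_z$ that is a sum of two threads; fix one. Applying the same observation to $\sigma_z$, we see that the class $z$ contains at least $9N/10$ of the $N^2$ sums $v+w$. Thus $|B|\le10N/9$.

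Define $z+z'$ to be the class of $\sigma_z+\sigma_{z'}$. To define the unary operations at $z$, choose threads $v_1,v_2,v_3$ for which
\[
v_{ij}=\tau_{\sigma_z}\tau_{v_i}(v_j)\quad(1\le i<j\le3)\qquad\text{and}\qquad v_{123}=\tau_{v_1}\tau_{v_2}(v_3)
\]
are all defined. This is possible because a random choice fails with probability at most $(3\cdot3+2)/20<1$. Let $\varphi(z)$ be the class of
\[
\sigma_{\varphi,z}=\varphi(v_1)+\varphi(v_2)+\varphi(v_3)+\varphi(v_{12})+\varphi(v_{13})+\varphi(v_{23})+\varphi(v_{123}).
\]
This makes $B$ an algebra.

Now let $X\subset B$ with $|X|\le M_0+2r$. Let $\Sigma$ consist of the sums $\sigma_z$, $\sigma_z+\sigma_{z'}$ and $\sigma_{\varphi,z}$, for $z,z'\in X$ and $\varphi\in\Phi$, together with the threads in $X\cap Y$. Let $Z$ consist of all sets $Z(\sigma+\sigma')$ with $\sigma,\sigma'\in\Sigma$, and all threads met while computing $v_{ij}$ and $v_{123}$ for the elements of $X$. Then $|Z|\le M_1$, so $Z$ has a labeling $\lambda$. Put $\psi(z)=\lambda(\sigma_z)$ for $z\in X$.

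By \eqref{eq:equiv}, $\psi$ is injective, preserves addition, and agrees with $\lambda$ on $X\cap Y$. By (L1), the threads chosen for $z$ satisfy
\[
\lambda(v_{ij})=\psi(z)+\lambda(v_i)+\lambda(v_j),\qquad\lambda(v_{123})=\lambda(v_1)+\lambda(v_2)+\lambda(v_3).
\]
So \eqref{eq:quadratic} gives $\lambda(\sigma_{\varphi,z})=\varphi(\psi(z))$. If $\varphi(z)\in X$, then the left side equals $\psi(\varphi(z))$ by \eqref{eq:equiv}. Hence $\psi$ is a local embedding.
\end{proof}

By Lemma~\ref{lem:local}(a) we may identify $B$ with some $A\in\cA(\sfp)$. Then $|A|\ge N\ge n/(2L)$. Write $s=s(A)$ and $t=t(A)$. From now on, sums of threads are taken in $A$.

\begin{claim}\label{cl:rules}
The following hold for threads.
\begin{enumerate}[label=(\alph*)]
\item If $\tau_u(v)=w$, then $u+v=w$.
\item If $u+v\in F_1(A)$, then $u*_{R_*}v$ is undefined.
\item If the vertices of an edge of free type lie on $u_1,\dots,u_r$, then $u_1+\dots+u_r\notin F_2(A)$.
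\end{enumerate}
\end{claim}
\begin{proof}
For (a), apply Claim~\ref{cl:algebra} to $\{u,v,w,u+v\}$. By (L1), the local embedding sends $u+v$ and $w$ to the same element, so they are equal.

For (b), apply Claim~\ref{cl:algebra} to $u$, $v$ and the set that Lemma~\ref{lem:local}(b) provides for $u+v$. We obtain a labeling into some $A'$ with $\lambda(u)+\lambda(v)\in F_1(A')$, and (L2) applies. Part (c) follows in the same way from (L3), after including $u_1,\dots,u_r$ and their partial sums.
\end{proof}

\subsection{Counting}
It remains to show that the defects of $\cH$ cost more shadow than they can gain. Put $\mu=|A|-N\le N/9$. Let $\zeta N^2$ be the number of pairs $(u,v)\in Y^2$ for which $u*_{R_\id}v$ is undefined, and put $\xi=\beta+\zeta$.

Every element of $A$ is the sum of at least $|A|-2\mu=N-\mu$ ordered pairs of threads. So at least $\mu(N-\mu)$ pairs have their sum outside $Y$. By Claim~\ref{cl:rules}(a), for such a pair $u*_{R_\id}v$ is either undefined or a vertex outside $W$. Since $u$ and $u*_{R_\id}v$ determine $v$, the second possibility occurs for at most $N(n-LN)$ pairs. With \eqref{eq:threads} this gives
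\begin{equation}\label{eq:mu}
\mu=O(\xi)N .
\end{equation}

Similarly, at least $s|A|(N-\mu)=s(N^2-\mu^2)$ pairs of threads have their sum in $F_1(A)$. By Claim~\ref{cl:rules}(b), the product $*_{R_*}$ is undefined on all of them. Each undefined product accounts for at least $N^{q-2}$ missing sets, and $R_\id$ and $R_*$ have different bases. So \eqref{eq:missing} gives
\[
\Delta\ge\big(\zeta+s-s\mu^2/N^2\big)N^q .
\]
By \eqref{eq:threads}, $q!N^q/n^q=\kappa(1-O(\beta))\ge\kappa/2$. Using \eqref{eq:mu} and $s\le\eta\le\delta^2$, we obtain
\[
q!\Delta/n^q\ge\kappa s+\kappa\zeta/2-O(\delta^2\xi).
\]
We substitute this into \eqref{eq:deletion}. Since $\delta$ is small,
\begin{equation}\label{eq:finalx}
x\le\bar x-\kappa s-\delta\beta-\kappa\zeta/2+O(\delta^2\xi)+o(1)\le x(A)-\delta\xi/2+o(1).
\end{equation}

Finally we count edges. By \eqref{eq:threads}, at most $O(\beta)n^r$ edges are not contained in $W$. An edge inside $W$ has a chart, so its type is free or belongs to $\cR$. An edge of type $R\in\cR$ is determined by its vertices in the base, so there are $O(n^q)$ such edges. By Claim~\ref{cl:rules}(c), each free type contributes at most $(1-t)|A|^r$ edges inside $W$. Also $|A|=N+\mu\le(1+O(\xi))n/L$. Hence
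\begin{equation}\label{eq:finaly}
y\le y(A)+C_0\xi+o(1)
\end{equation}
for an integer $C_0\ge1$ depending only on $r$ and $L$. Put $C=2C_0/\delta$. Then \eqref{eq:finalx} and \eqref{eq:finaly} give $x\le x(A)+o(1)$ and $y+Cx\le y(A)+Cx(A)+o(1)$. This proves Theorem~\ref{thm:structure}. \qed

\section{Concluding remarks}
Our results describe the possible pieces of $g(\cF)$ up to an affine change of coordinates. They do not describe all feasible regions in the original coordinates. Such a description would include the set of all Tur\'an densities, which is not understood; see \cite{LP26} for recent progress.

Theorem~\ref{thm:infinite} covers a long interval and all nonincreasing functions, while Theorem~\ref{thm:finite} needs a short interval and a steep function. The steepness pays for the term $C_0\xi$ in \eqref{eq:finaly}: vertices outside the threads lower the shadow density but may raise the edge density.

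\begin{prob}
Which nonincreasing functions in Theorem~\ref{thm:infinite} come from finite families?
\end{prob}

The families $\cF(\sfp)$ are finite but very large. For exact questions about Tur\'an densities, one forbidden $3$-graph is enough \cite{LL}. We do not prove the corresponding statement here.

\begin{prob}
Is there a single $r$-graph whose feasible region is not computable?
\end{prob}

In Theorem~\ref{thm:gap} the vertical gap is almost $1$, but the horizontal gap is small, because Claim~\ref{cl:algebra} needs most entries of the operation tables. A reconstruction from an arbitrarily small positive fraction of the entries might settle the following.

\begin{prob}
Fix $\epsilon>0$. Is there an algorithm that distinguishes finite families with $c(\cF)\le\epsilon$ from those with $c(\cF)\ge1-\epsilon$?
\end{prob}

\end{document}
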